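\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\P{\mathcal{P}}
\def\M{\mathcal{M}}
\def\C{\mathcal{C}}
\def\IE{\mathbb{E}}
\def\bd{\mathbf{d}}
\def\bfm{\mathbf{m}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{On the density of long cycles\\
in regular finite and unimodular random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $r\geq 3$ we show that some $r$-regular unimodular random graph has cycle densities that cannot be approximated by $r$-regular finite graphs. Its expected spectral measure cannot be approximated by such graphs either. This answers, for regular graphs of each degree, two questions of Ab\'ert, which Harangi had settled affirmatively for triangles and squares. We also prove that no algorithm can approximate the set of possible cycle densities, or of spectral moments, of $r$-regular finite graphs.
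\end{abstract}

\section{Introduction}

Let $d_k(G)$ be the number of $k$-cycles of a finite simple graph $G$ divided by the number of its vertices. For a unimodular random graph $\lambda$ in the sense of Aldous and Lyons \cite{AL}, let $d_k(\lambda)$ be $1/k$ times the expected number of $k$-cycles through the root. For $r\geq3$ put
$$ \P^r_K=\left\{(d_3(G),\ldots,d_K(G)) : \mbox{$G$ is an $r$-regular finite simple graph}\right\}. $$
Harangi \cite{Har} proved that the closure of $\P^r_4$ is an explicit polygon, and that $r$-regular unimodular random graphs give no further points. This is the first case of the following problem.

\begin{question}[Ab\'ert, see {\cite[Section 1]{Har}}]\label{q:cycles}
Does $(d_3(\lambda),\ldots,d_K(\lambda))$ lie in $\cl(\P^r_K)$ for every $K$ and every $r$-regular unimodular random graph $\lambda$?
\end{question}

The problem has a spectral counterpart. Let $\mu_G$ be the eigenvalue distribution of the transition matrix of the simple random walk on $G$, and let $\mu_\lambda$ be the corresponding expected spectral measure of $\lambda$. Ab\'ert asked whether $\mu_\lambda$ is always a weak limit of measures $\mu_G$ \cite[Question 1.3]{Har}. As in \cite{Har}, we study this within the class of $r$-regular graphs. Write $m_k$ for the $k$-th moment of these measures, and let $\M^r_K$ be the set of vectors $(m_3(G),\ldots,m_K(G))$ of $r$-regular finite simple graphs.

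\begin{question}\label{q:moments}
Does $(m_3(\lambda),\ldots,m_K(\lambda))$ lie in $\cl(\M^r_K)$ for every $K$ and every $r$-regular unimodular random graph $\lambda$?
\end{question}

For $K=4$ the two questions coincide. In general they differ, since a long closed non-backtracking walk need not be a cycle.

Bowen, Chapman, Lubotzky and Vidick \cite{BCLV,BCV} have since shown that not every unimodular random graph is a Benjamini--Schramm limit of finite graphs. Non-sofic groups are now known as well; the first was constructed by OpenAI, see \cite{FF}. These results do not by themselves answer the questions above. Cycle densities and moments record just one number for each length, so a finite graph might reproduce them without resembling $\lambda$ locally. Lyons, Terlov and Vidny\'anszky \cite{LTV} deduced from \cite{BCLV,BCV} that the set of full neighborhood statistics cannot be computed. They list the case of restricted statistics and Ab\'ert's spectral question among their open problems. On the spectral side, the closest result we know is OpenAI's counterexample to the determinant conjecture \cite{OAI}. It gives a matrix over an integral group ring whose spectral measure cannot be approximated by symmetric integer matrices of bounded norm. It does not deal with graphs of prescribed degree or with cycle counts, and we do not use it.

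We answer both questions in every degree.

\begin{theorem}\label{thm:gap}
For every $r\geq3$ there are an integer $K$ and an $r$-regular unimodular random graph $\lambda$ such that
$$ (d_3(\lambda),\ldots,d_K(\lambda))\notin\cl(\P^r_K)
\quad\mbox{and}\quad
(m_3(\lambda),\ldots,m_K(\lambda))\notin\cl(\M^r_K). $$
In particular, $\mu_\lambda$ is not a weak limit of eigenvalue distributions of $r$-regular finite graphs.
\end{theorem}

As $\cl(\P^r_K)$ is convex, some linear inequality between cycle densities holds for all $r$-regular finite graphs and fails for $\lambda$. For adjacency spectra the same $\lambda$ cannot be approximated by any sequence of finite graphs of bounded degree, regular or not (Remark \ref{rem:adj}).

The other half of Harangi's theorem, the explicit description, cannot be extended to all $K$ either.

\begin{theorem}\label{thm:undec}
Fix $r\geq3$. There is no algorithm that, given $K$ and a rational $\xi>0$, outputs a finite set of rational points within Hausdorff distance $\xi$ of $\P^r_K$. The same holds for $\M^r_K$.
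\end{theorem}

Both results follow by combining \cite{BCLV,BCV} with Theorem \ref{thm:main}. That theorem encodes an action of a free group in an $r$-regular graph so that its fixed-point densities can be recovered, up to a small error, from \emph{any} finite graph with nearly the same cycle densities or moments. We obtain no reasonable bound on $K$.

Three devices in the proof are borrowed. Gluing along a pattern of large girth is how the extreme graphs of \cite{Har} are built. Our trace formula is a variant of Ihara's formula \cite{Terras}, based on the usual factorization of first-passage generating functions at cut vertices \cite{Woess}. Independent lengths were used to read a metric graph from its spectrum by Gutkin and Smilansky \cite{GS}; here, however, nothing is assumed about the competing graph except its degree.

\section{Finite graphs}

\subsection{Notations and preliminaries}

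Write $r=2q+\epsilon$ with $\epsilon\in\{0,1\}$. A finite graph with a uniform root is regarded as a unimodular random graph. We write $|Z|$ for the number of edges of a subgraph $Z$, and we add edge sets modulo $2$. The \emph{density} of a family of cycles is $\IE\sum_{Z\ni o}1/|Z|$, where $o$ is the root. Note that $r^km_k$ is the expected number of closed walks of length $k$ from $o$.

Let $a\geq3$ be odd and let $g\geq2a$. An $r$-regular graph is \emph{$(a,g)$-marked} if each vertex lies on exactly $q$ cycles of length $a$, called \emph{markers}, and all other cycles have length at least $g$.

If two $a$-cycles have two common vertices, then their union contains a theta graph, and hence an even cycle shorter than $2a$. So two markers share at most one vertex. The edges outside the markers are called \emph{free}. They form a perfect matching if $r$ is odd, and there are none if $r$ is even. Markers and free edges are the \emph{blocks}. Two blocks share at most one vertex.

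Let $X$ be the standard Cayley graph of the free product of $q$ copies of $\mathbb Z_a$ and $\epsilon$ copies of $\mathbb Z_2$. Its vertex--block incidence graph is a tree, and $X$ covers every connected marked graph, mapping blocks isomorphically onto blocks. A closed walk is \emph{essential} if its lift to $X$ is not closed. The edges of an essential walk contain a cycle other than a marker, so its length is at least $g$.

A \emph{necklace} is a sequence $v_0,b_1,v_1,\ldots,b_s,v_s=v_0$, where $v_{i-1}$ and $v_i$ are distinct vertices of the block $b_i$, and cyclically consecutive blocks are distinct. Joining each $v_{i-1}$ to $v_i$ by the shortest path in $b_i$ gives the \emph{shortest realization}, whose length is the \emph{length} of the necklace.

A cycle other than a marker splits into maximal segments lying in blocks, so it has a necklace. The segments lying in markers are its \emph{arcs}. The cycle is \emph{taut} if all its arcs are shorter than $a/2$. The \emph{profile} of a taut cycle is the vector $n=(n_t)_{1\leq t<a/2}$, where $n_t$ is the number of arcs of length $t$. The number of its free edges is denoted by $n_*$.

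\begin{lemma}\label{lem:taut}
In an $(a,g)$-marked graph the following hold.
\begin{itemize}
\item[(i)] The shortest realization of a necklace of length less than $2g$ is a taut cycle.
\item[(ii)] If $Z$ is taut and $|Z|<2g-2a$, then non-consecutive blocks of its necklace are disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
A shortest realization lifts to a path in $X$, wherever we start it. A repeated vertex would therefore split it into two essential walks. This proves (i).

Suppose that two non-consecutive blocks of $Z$ meet. Then the corresponding segments of $Z$ can be joined by a walk of length at most $a$ inside these blocks. With the two halves of $Z$ it forms two closed walks. Both are essential, because non-consecutive blocks along a lift of $Z$ are disjoint. Thus $|Z|+2a\geq2g$.
\end{proof}

We collect the two kinds of data in formal power series:
$$ \Sigma_d(\lambda)=\sum_{k\neq a}d_k(\lambda)u^k,\qquad
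\Sigma_m(\lambda)=\sum_{k\geq1}\frac{r^k\left(m_k(\lambda)-m_k(X)\right)}{2k}\,z^k. $$
Here $z=u+O(u^2)$ is a fixed change of variable, specified in the Appendix. The next two lemmas let us treat the two series together.

\begin{lemma}\label{lem:marked}
Let $\lambda$ be an $r$-regular unimodular random graph. Suppose that $d_a(\lambda)=q/a$ and $\Sigma_d(\lambda)=O(u^g)$, or that $\Sigma_m(\lambda)=O(u^g)$. Then $\lambda$ is almost surely $(a,g)$-marked.
\end{lemma}

\begin{lemma}\label{lem:series}
Let $\Sigma$ be either $\Sigma_d$ or $\Sigma_m$. For every $(a,g)$-marked unimodular random graph $\lambda$,
$$ \Sigma(\lambda)\equiv\IE\sum_{Z\ni o,\ Z\ \mathrm{taut}}\frac{u^{|Z|}\Phi(Z)}{|Z|}\pmod{u^{2g}}, $$
where each series $\Phi(Z)$ has constant term $1$ and nonnegative coefficients in degrees below $a$. If $|Z|<2g-2a$, then
\begin{equation}\label{eq:product}
\Phi(Z)=\phi_*^{n_*}\prod_t\phi_t^{n_t},\qquad
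\phi_t=1+u^{a-2t}+O(u^a),\quad \phi_*=1+O(u^a).
\end{equation}
The series $\phi_t,\phi_*$ depend only on $r$, $a$ and the choice of $\Sigma$, and have computable rational coefficients.
\end{lemma}

\begin{proof}[Proof of both lemmas for $\Sigma_d$]
Under the hypothesis of Lemma \ref{lem:marked} there is no even cycle shorter than $2a$, so the $a$-cycles are edge-disjoint. Each vertex lies on at most $q$ of them, and $d_a=q/a$ forces equality.

For Lemma \ref{lem:series}, let $u^{|Z|}\Phi(Z)$ count by length the cycles that have the same necklace as $Z$. By Lemma \ref{lem:taut}(i) this counts every non-marker cycle shorter than $2g$ once. If $|Z|<2g-2a$, then by part (ii) any set of arcs can be replaced by the complementary arcs. So \eqref{eq:product} holds with $\phi_t=1+u^{a-2t}$ and $\phi_*=1$.
\end{proof}

The proofs for $\Sigma_m$ are in the Appendix.

\subsection{Constructing the model graphs}\label{sec:model}

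Let $\Gamma$ be a finitely generated nontrivial free group, and let $S\subset\Gamma\setminus\{1\}$ be a finite set containing a basis. By an \emph{action} $\sigma$ we mean a measure preserving action on a probability space. It is \emph{finite} if the space is a finite set with the uniform measure. The measure of the fixed set of $\gamma$ is denoted by $\tau_\sigma(\gamma)$.

We begin with an auxiliary graph, whose construction is given in the Appendix.

\begin{lemma}\label{lem:frame}
One can construct a finite connected cubic simple graph $B$ with positive integer edge lengths $k_e$, a connected subgraph $A$, a homomorphism $\chi\colon\pi_1(B)\to\Gamma$, a family of cycles of $B$ called \emph{faces}, and a family of other cycles, contained in $A$ and called \emph{tests}, with these properties.
\begin{itemize}
\item[(B1)] All faces and tests have the same length $g_0$, and no cycle of $B$ is shorter.
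\item[(B2)] Each edge lies on one or two faces, and two faces share at most one edge. Any two edges of $B$ meeting at a vertex of $A$ lie on a common face.
\item[(B3)] $\chi$ kills the faces. Its restriction to $\pi_1(A)$ is onto, with kernel normally generated by some of the tests. Every $\gamma\in S$ is, up to conjugation and inversion, the image of its own test $W_\gamma$.
\end{itemize}
\end{lemma}

\paragraph{Parameters.}
Let $0<\zeta<1/4$ be rational, and let $h$ be twice the number of cycles of $B$. Choose an even $t_0>\max(10r,1/\zeta)$. Then choose integers $x_v,y_v$ for $v\in V(B)$, then integers $t_e$ for $e\in E(B)$, and finally an odd multiple $a$ of $t_0+1$. Each number is taken more than $10h$ times the previous one. The residue of $t_e$ modulo $t_0+\epsilon$ will be prescribed in a moment.

These numbers satisfy no nontrivial linear relation with integer coefficients of absolute value at most $4h$. Let $T$ consist of all the numbers $t_0$, $t_e$, $x_v$, $y_v$, $x_v+y_v$. Then $\max T<a/10$, and
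\begin{equation}\label{eq:sums}
t,\ t',\ t+t'\in T\quad\Longrightarrow\quad\{t,t'\}=\{x_v,y_v\}\mbox{ for some }v.
\end{equation}
Let $D>ha$ be a large multiple of $t_0+\epsilon$, and set $g=g_0D$ and $K=2g-1$.

\paragraph{The graph $H$.}
Replace each edge $e$ of $B$ by a path of length $k_eD$. The resulting graph $H$ has girth $g$, and we identify its cycles with those of $B$.

We select edge-disjoint paths in $H$, called \emph{intervals}. For each $v\in V(B)$, one interval passes through $v$, with $x_v$ edges in one direction and $y_v$ edges in another. What remains of the path $e$ is filled with one interval of length $t_e$ and with \emph{plain} intervals of length $t_0$. Here consecutive intervals touch if $r$ is even, and are separated by one edge if $r$ is odd. The same rule applies in the third direction at $v$. The filling is possible for a suitable residue of $t_e$.

Write $\|\cdot\|$ for the number of edges lying in intervals. Then $\|e\|\geq D/2$ for every edge $e$ of $B$.

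\paragraph{The graph $H'$.}
Every finite multigraph has finite covers of arbitrarily large girth. We can therefore take disjoint copies of $H$ and divide their plain intervals into groups of size $a/(t_0+1)$, so that the incidence multigraph of copies and groups has girth more than $10g$. Join the intervals of each group cyclically by single new edges, obtaining an $a$-cycle. Complete every other interval to an $a$-cycle by a new path.

Call the result $H'$, and call these $a$-cycles markers. We take $D$ so large that at least a proportion $1-2\zeta$ of the marker edges lie in the copies of $H$.

\paragraph{The graph $H^*$.}
The degrees in $H'$ are $2$ and $4-\epsilon$. A marker contains at most $2a/(t_0+1)$ vertices of the second kind, so the first kind is more than $q$ times as numerous.

Take $2q$ copies of $H'$. Put each vertex of degree $4-\epsilon$ in a class with $(r-4+\epsilon)/2$ vertices of degree $2$. Divide the remaining vertices into classes of size $q$, and if $r$ is odd, pair off these last classes. Consider the multigraph whose nodes are the copies and the classes, with an edge for each vertex (joining its copy to its class) and an edge for each pair. Replace it by a finite cover of girth more than $10g$.

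Now take a copy of $H'$ for each copy node, identify the vertices within each class, and join paired classes by an edge. We get a finite $r$-regular simple graph $H^*$. If it contains $\rho|V(H^*)|$ copies of $H$, then
\begin{equation}\label{eq:full}
\rho\|H\|\geq(1-2\zeta)q.
\end{equation}
Let $\C$ be the set of cycles of $H$ shorter than $2g$. The following is verified in the Appendix.

\begin{lemma}\label{lem:model}
The graph $H^*$ is $(a,g)$-marked. Its taut cycles shorter than $2g$ are exactly the copies of the members of $\C$.
\end{lemma}

A cycle $C\in\C$ has one arc of length $t_e$ for each edge $e$ of $B$ on it; we call this the \emph{$e$-arc}. For each vertex $v$ of $B$ on it, it has one \emph{$v$-arc}, of length $x_v$, $y_v$ or $x_v+y_v$ according to the pair of edges used at $v$. Its other arcs have length $t_0$. So the profile of $C$ determines $C$. Moreover, $|C|$ is a multiple of $D$, and
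\begin{equation}\label{eq:sumrule}
\sum_t(t+\epsilon)n_t=|C|.
\end{equation}

\paragraph{Covers.}
Represent $\chi$ by labeling the oriented edges of $B$ with elements of $\Gamma$. In each copy of $H$, put the label of $e$ on one edge of the interval of length $t_e$. Put the same label on one edge of the path completing that interval, so that the product around the marker is $1$. Label all other edges of $H^*$ by $1$.

An action $\sigma$ on $\Omega$ then defines a cover of $H^*$ with vertex set $V(H^*)\times\Omega$. Since $\sigma$ preserves the measure, the component of a random vertex is an $r$-regular unimodular random graph $\lambda_\sigma$. It comes from a finite graph if $\sigma$ is finite. Markers lift to markers, and necklaces project to necklaces of the same length. Hence $\lambda_\sigma$ is $(a,g)$-marked, and its taut cycles shorter than $2g$ are the closed lifts of those of $H^*$.

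For $C\in\C$ fix $\gamma_C\in\Gamma$ representing $\chi(C)$, choosing $\gamma$ itself for $W_\gamma$. Let $S'\supset S$ be the set of nontrivial elements so obtained. For \emph{any} $\tau\in[0,1]^{S'}$ put $\tau(1)=1$ and $\tau(C)=\tau(\gamma_C)$. Define vectors $\bd(\tau)=(d_3,\ldots,d_K)$ and $\bfm(\tau)=(m_3,\ldots,m_K)$ by $d_a=q/a$ and by requiring that the corresponding series satisfy
\begin{equation}\label{eq:target}
\Sigma\equiv\rho\sum_{C\in\C}\tau(C)\,u^{|C|}\,\Phi(C)\pmod{u^{2g}},
\end{equation}
with $\Phi(C)$ as in \eqref{eq:product}. Then $\bd$ and $\bfm$ are computable rational affine maps. The cycle densities and the moments of $\lambda_\sigma$ are $\bd(\tau_\sigma)$ and $\bfm(\tau_\sigma)$.

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Given $r$, $\Gamma$, $S$ and a rational $\eta>0$, one can compute $\zeta$ so that the construction above has the following property. If $\tau\in[0,1]^{S'}$, and $\bd(\tau)\in\cl(\P^r_K)$ or $\bfm(\tau)\in\cl(\M^r_K)$, then there is a finite action $\sigma$ of $\Gamma$ with
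$$ |\tau_\sigma(\gamma)-\tau(\gamma)|\leq\eta\quad\mbox{for all }\gamma\in S. $$
\end{theorem}

The rest of this section is the proof. Take finite graphs $G_i$ whose vectors converge to $\bd(\tau)$, or to $\bfm(\tau)$. Passing to a subsequence, we may assume that they have a Benjamini--Schramm limit $\lambda$. It satisfies \eqref{eq:target} for the relevant series, and it is $(a,g)$-marked by Lemma \ref{lem:marked}.

We first show that $\lambda$ has the same short taut cycles as the model. Then we determine how two of them can overlap. Finally, lack of space will force almost all possible overlaps to occur.

\begin{proposition}\label{prop:profiles}
Almost surely, every taut cycle of $\lambda$ shorter than $2g$ has the length and the profile of some $C\in\C$. These \emph{$C$-cycles} have density $\rho\tau(C)$.
\end{proposition}

\begin{proof}
We treat the lengths in $[\ell,\ell+D)$ for $\ell=0,D,\ldots,2g-D$ in turn. Let $\nu$ be the measure on profiles given by the densities of the taut cycles of length $\ell$ in $\lambda$. Let $\nu_0$ give mass $\rho\tau(C)$ to the profile of each $C\in\C$ of length $\ell$.

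Cancel the shorter cycles in \eqref{eq:target} and divide by $u^\ell$. We obtain
\begin{equation}\label{eq:window}
\int\Phi\,\mathrm d(\nu_0-\nu)\equiv R\pmod{u^D},
\end{equation}
where $\Phi$ is given by \eqref{eq:product}, and $R$ comes from the taut cycles of length strictly between $\ell$ and $\ell+D$. If there are such cycles and the shortest has length $\ell+j$, then $R$ has order exactly $j\geq 1$, and its coefficients in degrees below $j+a$ are nonnegative. It is enough to prove that $\nu=\nu_0$, since \eqref{eq:window} then excludes these cycles.

\emph{First moments.} The constant terms show that $\nu$ and $\nu_0$ have the same mass. Put $\delta_t=a-2t$. Modulo $u^a$ we have $\Phi\equiv\prod_t(1+u^{\delta_t})^{n_t}$. On the support of $\nu_0$ this is $1+\sum_t n_tu^{\delta_t}$, as $\delta_t>a/2$ for $t\in T$. Comparing the coefficients of $u^{\delta_t}$ gives
$$ \int n_t\,\mathrm d\nu\leq\int n_t\,\mathrm d\nu_0\quad\mbox{for all }1\leq t<a/2. $$
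No two free edges are adjacent, so $\sum_t(t+\epsilon)n_t\geq\ell$ on the support of $\nu$. By \eqref{eq:sumrule} all these inequalities must be equalities. Thus on both supports only arc lengths from $T$ occur, $n_*=\epsilon\sum_t n_t$, and $\sum_t(t+\epsilon)n_t=\ell$.

\emph{Higher moments.} For $t\in T$ let $\psi_t=\log(\phi_t\phi_*^\epsilon)=u^{\delta_t}+O(u^a)$. For a multi-index $\beta=(\beta_t)_{t\in T}$ put
$$ \Delta_\beta=\int n^\beta\,\mathrm d(\nu_0-\nu),\qquad \deg\beta=\sum_t\beta_t\delta_t. $$
As $\Phi=\exp\sum_t n_t\psi_t$, the left side of \eqref{eq:window} is $\sum_\beta\Delta_\beta\psi^\beta/\beta!$.

Suppose that $\Delta_\beta\neq0$ for some $\beta$ with $|\beta|\leq h$. Writing $\one_t$ for the unit vectors, choose $\alpha$ of least degree such that $\Delta_{\alpha+\one_t}\neq0$ for some $t$. Then $\Delta_\alpha=0$ and $\deg\alpha+a\leq ha<D$.

If $\Delta_\beta\neq0$, then $\deg(\beta-\one_t)\geq\deg\alpha$ whenever $\beta_t>0$. It follows that $\deg\beta>\deg\alpha$ and $\psi^\beta=u^{\deg\beta}+O(u^{\deg\alpha+a})$. Hence
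$$ R\equiv\sum_\beta\frac{\Delta_\beta}{\beta!}\,u^{\deg\beta}\pmod{u^{\deg\alpha+a}}. $$
So $R$ has order greater than $\deg\alpha$, and its coefficients in degrees below $\deg\alpha+a$ are nonnegative.

We claim that $\Delta_{\alpha+\one_t}\geq0$ for every $t\in T$. This is now clear if no other multi-index has the degree of $\alpha+\one_t$. Otherwise let $\beta\neq\beta'$ be any two multi-indices of that degree. Then $|\beta|,|\beta'|\leq2h$, and the independence of the parameters gives
$$ \beta-\beta'=\sum_v j_v\left(\one_{x_v}+\one_{y_v}-\one_{x_v+y_v}\right),\qquad\sum_v j_v=0. $$
Some $j_v$ is positive, so $n^\beta$ is divisible by $n_{x_v}n_{y_v}$. This product vanishes on the support of $\nu_0$, whence $\Delta_\beta\leq0$. All terms of this degree are thus nonpositive while their sum is nonnegative. So they vanish, and the claim follows.

On the other hand,
$$ \sum_{t\in T}(t+\epsilon)\Delta_{\alpha+\one_t}=\ell\,\Delta_\alpha=0. $$
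Therefore every $\Delta_{\alpha+\one_t}$ is zero, contrary to the choice of $\alpha$.

So $\nu$ and $\nu_0$ agree on polynomials of degree at most $h$. The measure $\nu_0$ has at most $h/2$ atoms $p$. Integrating the product $\prod_p|n-p|^2$ of squared Euclidean distances shows that $\nu$ is supported on these atoms. Omitting one factor shows that the masses agree.
\end{proof}

Two distinct cycles \emph{overlap} if they have a common edge.

\begin{lemma}\label{lem:overlap}
Suppose that a $C$-cycle $Z$ overlaps a $C'$-cycle $Z'$, where $|C|=|C'|=g$. Then $C\neq C'$, and the following hold.
\begin{itemize}
\item[(i)] $Z\cap Z'$ and $C\cap C'$ are paths of equal length, and $Z\cap Z'$ has $\|C\cap C'\|$ marker edges. The sum $Z+Z'$ is a $(C+C')$-cycle.
\item[(ii)] Let $e$ be an edge of $B$ on $C$. Then $Z'$ contains the $e$-arc of $Z$ if $e$ lies on $C'$, and contains no edge of it otherwise.
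\item[(iii)] Let $v$ be an end of $C\cap C'$. The $v$-arcs of $Z$, $Z'$ and $Z+Z'$ are, in some order, a path of length $x_v+y_v$ and the two parts into which an end of $Z\cap Z'$ divides it. We call that end the \emph{$v$-end}. The two choices of $v$ give different ends.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:taut}(ii), each of $Z$ and $Z'$ has at most one arc in any marker. So $Z\cup Z'$ contains less than half of each marker, and all its cycles are taut and have length at least $g$.

The edges of $Z'$ outside $Z$ form paths that meet $Z$ only at their ends. Each such path has length at least $g/2$, and their total length is less than $g$. So there is just one. Hence $Z\cap Z'$ is a path, and $Z''=Z+Z'$ is a taut cycle shorter than $2g$. It is a $C''$-cycle for some $C''\in\C$.

In any marker the arcs of $Z$, $Z'$, $Z''$ add up to zero. If there are any, then either there are two and they coincide, or there are three and one is the concatenation of the others. In the latter case their lengths are $x_v$, $y_v$, $x_v+y_v$ for some $v$, by \eqref{eq:sums}.

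In particular the $e$-arcs come in coinciding pairs. This gives (ii) and $C''=C+C'$. As $C''$ is a cycle, $C$ and $C'$ are distinct and share an edge. So $C\cap C'$ is a path, by the argument just used for $Z\cap Z'$. Counting edges and marker edges in the three cycles gives the rest of (i).

At an end $v$ of $C\cap C'$, the cycles $C,C',C''$ use three different pairs of edges. The three $v$-arcs thus have different lengths, so they form a concatenation. The dividing vertex has degree $3$ in $Z\cup Z'$, so it is an end of $Z\cap Z'$. It cannot serve for both ends of $C\cap C'$, since it would then have degree $4$.
\end{proof}

\paragraph{Almost all overlaps occur.}
We return to $G=G_i$ and put $N=\rho|V(G)|$. Call a vertex \emph{good} if its ball of radius $10g$ occurs in $\lambda$ with positive probability. All but $o(N)$ vertices are good. From now on a $C$-cycle in $G$ is required to have only good vertices. There are $\tau(C)N+o(N)$ of them, and Lemma \ref{lem:overlap} applies to them.

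The constants in $O(\cdot)$ below are computable from the data of Lemma \ref{lem:frame}, and do not depend on $\zeta$ or $D$. We take $i$ so large that the $o(N)$ terms can be absorbed.

A \emph{face cycle} is an $F$-cycle for some face $F$. Note that $\tau(F)=1$. If an $F$-cycle overlaps an $F'$-cycle, then $F$ and $F'$ are distinct faces with a common edge $e$, and we call the two cycles \emph{partners across $e$}. A face cycle has at most one partner across $e$, since two partners would both contain its $e$-arc. So the number $N_e$ of such pairs is at most $N+o(N)$.

Let $U$ be the number of marker edges with good endpoints that lie on no face cycle. In the sums below, $e$ runs over the edges of $B$ lying on two faces. By \eqref{eq:full}, the Bonferroni inequality and (B2),
\begin{align*}
\frac{N\|H\|}{1-2\zeta}\geq q|V(G)|
&\geq U+N\sum_F\|F\|-\sum_eN_e\|e\|-o(N)\\
&=U+N\|H\|+\sum_e(N-N_e)\|e\|-o(N).
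\end{align*}
Since $\|H\|=O(D)$ and $\|e\|\geq D/2$, we get
\begin{equation}\label{eq:packing}
U=O(\zeta DN),\qquad N_e=N+O(\zeta N).
\end{equation}
Call a face cycle \emph{defective} if it lacks a partner across some edge of its face that lies on two faces. There are $O(\zeta N)$ defective cycles.

\paragraph{A finite cover of $A$.}
A vertex $v$ of $A$ lies on exactly three faces $F_1,F_2,F_3$. We number them so that their $v$-arcs have lengths $x_v+y_v$, $x_v$, $y_v$ respectively. A \emph{$v$-triple} consists of three pairwise overlapping cycles $Z_1,Z_2,Z_3$, where $Z_j$ is an $F_j$-cycle.

Suppose only that $Z_2$ overlaps both $Z_1$ and $Z_3$. We claim that they form a $v$-triple, and that the three intersections have the same $v$-end and leave it along different edges.

Let $I$ be the $v$-arc of $Z_2$. By Lemma \ref{lem:overlap}(iii), the path $Z_1\cap Z_2$ starts at an endpoint $w$ of $I$ and runs through $I$, while $Z_2\cap Z_3$ starts at an endpoint $w'$ of $I$ and runs away from $I$. If $w'\neq w$, then, apart from $I$, one of these paths contains the other. This contradicts Lemma \ref{lem:overlap}(ii), as no edge of $B$ lies on three faces. So $w'=w$. The $v$-arc of $Z_3$ then continues the marker beyond $w$, and so it is the remaining part of the $v$-arc of $Z_1$. This proves the claim.

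Thus every non-defective $F_2$-cycle belongs to a $v$-triple. No face cycle belongs to two $v$-triples, so there are $N+O(\zeta N)$ of them.

For each edge $e=vv'$ of $A$, join a $v$-triple to a $v'$-triple if they contain the same pair of partners across $e$. By \eqref{eq:packing} this is a matching of size $N+O(\zeta N)$. After adding $O(\zeta N)$ dummy vertices and edges, we obtain a finite cover $Y$ of $A$ with $N+O(\zeta N)$ sheets.

\paragraph{Closed lifts of the tests.}
Let $W$ be a test. We show that it has $\tau(W)N+O(\zeta N)$ closed lifts in $Y$.

Take a closed lift that uses no dummies. Each of its edges corresponds to the intersection of a pair of partners. By the claim, consecutive intersections continue each other along a face cycle. Together they form the shortest realization of a necklace of length $|W|=g$, hence a taut cycle. It has an arc of length $t_e$ for each edge $e$ of $W$, so it is a $W$-cycle by Proposition \ref{prop:profiles}. These arcs determine the face cycles involved, so different lifts give different $W$-cycles. This proves the upper bound.

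Conversely, the $W$-cycles are edge-disjoint by Lemma \ref{lem:overlap}. By the bound on $U$, only $O(\zeta N)$ of them overlap no face cycle. By Lemma \ref{lem:overlap}(ii), a face cycle overlaps at most one $W$-cycle, and a $W$-cycle overlaps at most one $F$-cycle for each face $F$. So all but $O(\zeta N)$ of the $W$-cycles overlap some face cycle and no defective one. Let $Z$ be such a cycle.

If $Z$ overlaps an $F$-cycle and $e$ is an edge of $W\cap F$, then $Z$ contains the $e$-arc of that cycle, so it also overlaps the partner across $e$. At a vertex $v$ of $W$, the two edges of $W$ link all three faces. Going around $W$, we find that $Z$ overlaps one cycle of each face at each vertex $v$ of $W$. These three cycles form a $v$-triple, because the $F_2$-cycle lies in a $v$-triple and partners are unique. The triples form a closed lift of $W$, and this lift determines $Z$. This proves the lower bound.

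\paragraph{End of the proof.}
The cover $Y$ gives a finite action of $\pi_1(A)$ in which each test $W$ fixes a proportion $\tau(W)+O(\zeta)$ of the points. Lift a basis of $\Gamma$ to $\pi_1(A)$, and let $\sigma$ be the resulting action of $\Gamma$.

By (B3), the lift of $\gamma\in S$ is a conjugate of $W_\gamma^{\pm1}$ multiplied by finitely many conjugates of tests killed by $\chi$ and of their inverses. Such an expression can be found by search. Each of the latter factors moves only a proportion $O(\zeta)$ of the points. Hence $\tau_\sigma(\gamma)=\tau(\gamma)+O(\zeta)$, and Theorem \ref{thm:main} follows by taking $\zeta$ small enough. \qed

\section{Unimodular random graphs}

Let $\Gamma_0$ be a finitely generated free group and let $S_0\subset\Gamma_0\setminus\{1\}$ be finite. For an action $\sigma$ and $J\subset S_0$, let $p_\sigma(J)$ be the measure of the set $\Omega_J$ of points whose stabilizer meets $S_0$ exactly in $J$. We need the following two results.

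\begin{theorem}[\cite{BCLV,BCV}]\label{thm:BCLV}
\leavevmode
\begin{itemize}
\item[(i)] For some $\Gamma_0$ and $S_0$ there is an action $\sigma_0$ such that $p_{\sigma_0}$ is not a limit of vectors $p_\sigma$ of finite actions.
\item[(ii)] From a Turing machine one can compute $\Gamma_0$, $S_0$, rational numbers $\varphi(J)$ and a rational $\delta>0$ with the following property. The supremum of $\sum_J\varphi(J)p_\sigma(J)$ over finite actions is $1$ if the machine halts, and at most $1-\delta$ otherwise.
\end{itemize}
\end{theorem}

Part (i) is the existence of an invariant random subgroup that is not co-sofic, combined with the fact that every invariant random subgroup is the stabilizer of a random point in some action \cite{AGV}. Part (ii) is stated in this form in \cite[Section 2]{LTV}.

Theorem \ref{thm:main} sees only the fixed sets of single elements, so we enlarge the group. Let $\Gamma$ be obtained from $\Gamma_0$ by adding a free generator $c_J$ for each $J\subset S_0$. Let $S$ consist of the basis of $\Gamma$, the set $S_0$, the elements $c_Jc_{J'}$ with $J\neq J'$, and the elements $c_J\gamma$ with $\gamma\in S_0\setminus J$. Call $\tau$ \emph{consistent} if it vanishes on the last two kinds of elements, and
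$$ \sum_J\tau(c_J)=1,\qquad\tau(\gamma)=\sum_{J\ni\gamma}\tau(c_J)\quad(\gamma\in S_0). $$

\begin{lemma}\label{lem:joint}
\leavevmode
\begin{itemize}
\item[(i)] For every action $\sigma_0$ of $\Gamma_0$ there is an action $\sigma$ of $\Gamma$ such that $\tau_\sigma$ is consistent and $\tau_\sigma(c_J)=p_{\sigma_0}(J)$. It is finite if $\sigma_0$ is.
\item[(ii)] If $\tau$ is consistent and an action $\sigma$ of $\Gamma$ satisfies $|\tau_\sigma-\tau|\leq\eta$ on $S$, then $|p_\sigma(J)-\tau(c_J)|\leq L\eta$ for all $J$. Here $L$ is computable from $|S_0|$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), add to the space one independent fair bit for each $J$. Let $\Gamma_0$ ignore the bits, and let $c_J$ flip the $J$-th bit exactly at the points outside $\Omega_J$. The required equalities are immediate.

For (ii), use $\Fix(\gamma)\cap\Fix(\gamma')\subset\Fix(\gamma\gamma')$. Up to sets of measure $O(\eta)$, the sets $\Fix(c_J)$ are disjoint and have total measure $1$, so they partition the space. To the same accuracy, $\Fix(\gamma)$ avoids $\Fix(c_J)$ when $\gamma\in S_0\setminus J$. Comparing measures shows that it equals $\bigcup_{J\ni\gamma}\Fix(c_J)$. So $\Omega_J$ and $\Fix(c_J)$ differ by a set of measure $O(\eta)$.
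\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Take $\sigma_0$ from Theorem \ref{thm:BCLV}(i) and $\sigma$ from Lemma \ref{lem:joint}(i). Choose $\eta$ so small that no finite action has its vector $p$ within $L\eta$ of $p_{\sigma_0}$ in every coordinate. Carry out the construction of Section \ref{sec:model} with the $\zeta$ given by Theorem \ref{thm:main}, and let $\lambda=\lambda_\sigma$.

Its vectors are $\bd(\tau_\sigma)$ and $\bfm(\tau_\sigma)$. If either lay in the corresponding closure, then Theorem \ref{thm:main} and Lemma \ref{lem:joint}(ii) would give a finite action contradicting the choice of $\eta$. The last assertion follows because weak convergence on $[-1,1]$ implies convergence of moments.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undec}]
Given a Turing machine, apply Theorem \ref{thm:BCLV}(ii). Choose a rational $\eta>0$ with $L\eta\sum_J|\varphi(J)|<\delta$, and compute $S'$, $K$ and $\bd$ as in Theorem \ref{thm:main}. Let $\Pi$ be the rational polytope of consistent $\tau\in[0,1]^{S'}$ with $\sum_J\varphi(J)\tau(c_J)\geq1$.

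If the machine halts, then $\bd(\Pi)$ meets $\cl(\P^r_K)$. This follows from Lemma \ref{lem:joint}(i) and compactness, since finite actions give finite graphs. If it does not halt, the two sets are disjoint by Theorem \ref{thm:main} and Lemma \ref{lem:joint}(ii).

Disjoint compact sets have positive distance. Running the supposed algorithm with $\xi=1,1/2,1/3,\ldots$ and using linear programming, we would therefore eventually certify disjointness whenever it holds. The non-halting machines would then be recursively enumerable, which is false. The same argument works for $\bfm$ and $\M^r_K$.
\end{proof}

\begin{remark}\label{rem:adj}
Let $\lambda$ be as in the proof of Theorem \ref{thm:gap}. The expected spectral measure of its adjacency operator is not the limit of the adjacency spectra of any sequence of finite simple graphs of bounded degree.

Indeed, $\lambda$ has no $4$-cycles. The second and fourth moments of a subsequential Benjamini--Schramm limit would thus give
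$$ \IE\deg o=r,\qquad 2\,\IE(\deg o)^2-\IE\deg o\leq2r^2-r. $$
So the limit would be $r$-regular, and the proof of Theorem \ref{thm:main} uses regularity only through the limit. We make no claim about transition matrices of irregular finite graphs.
\end{remark}

\section{Appendix}

We start with the spectral half of the preliminaries.

\begin{proof}[Proof of Lemmas \ref{lem:marked} and \ref{lem:series} for $\Sigma_m$]
Let $f_t(z)$ count by length the walks in $X$ that start at a vertex and stop on first reaching a given vertex $t$ steps along a marker. Define $f_*(z)$ likewise for a free edge. Then $f_0=f_a=1$, and for $0<t<a$
$$ f_t=z(f_{t-1}+f_{t+1})+z\left(2(q-1)f_1+\epsilon f_*\right)f_t. $$
Define the series $u=z+O(z^2)$ by $u+1/u=1/z-2(q-1)f_1-\epsilon f_*$. This is our change of variable. The recursion becomes $f_{t-1}+f_{t+1}=(u+1/u)f_t$, so
$$ f_t=\frac{u^t+u^{a-t}}{1+u^a}. $$
If $r$ is odd, then $f_*=z+2qzf_1f_*$, whence
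$$ \frac1{f_*}-f_*=u+\frac1u-2f_1=\left(\frac1u-u\right)\frac{1-u^a}{1+u^a}. $$
It follows that $f_*=u+O(u^{a+1})$. Put $\phi_t=f_t/u^t$, and put $\phi_*=f_*/u$ for odd $r$ and $\phi_*=1$ for even $r$. These series have the form required in \eqref{eq:product}.

We claim that for every $(a,2a)$-marked unimodular random graph $\lambda$,
\begin{equation}\label{eq:trace}
2\,\Sigma_m(\lambda)=\IE\sum\frac1s\prod_{j=1}^sf_{(j)}.
\end{equation}
The sum is over the necklaces $v_0,b_1,\ldots,b_s,v_s$ with $v_0=o$. The factor $f_{(j)}$ is $f_*$ if $b_j$ is free, and is $f_t$ if $v_{j-1}$ and $v_j$ are at distance $t$ in the marker $b_j$.

The coefficient of $z^k$ on the left is $1/k$ times the expected number of essential closed walks of length $k$ from $o$. Repeat such a walk periodically and lift it to $X$. The lift is invariant under a nontrivial deck transformation. This acts freely on the incidence tree, so it translates along an axis, say by $s$ blocks.

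The vertices of $X$ on the axis are cut vertices, and the lifted walk makes its first visits to them in their natural order. Exactly $s$ of any $k$ consecutive times are such first visits. By the mass transport principle, we may therefore replace the weight $1/k$ by $1/s$ and count only the walks for which time $0$ is a first visit.

Cutting at the first visits turns such a walk into a necklace starting at $o$, together with a first-passage walk in $X$ for each of its steps. This is a bijection, because a first-passage walk to a cut vertex never gets beyond it. This proves \eqref{eq:trace}.

If $\lambda$ is $(a,g)$-marked, then only necklaces shorter than $2g$ matter modulo $u^{2g}$. By Lemma \ref{lem:taut}(i) they come from taut cycles, each with $s$ starting points and two directions. This gives Lemma \ref{lem:series}, with $\Phi(Z)$ defined by \eqref{eq:product} for every $Z$.

Now let $\lambda$ be $r$-regular with $\Sigma_m(\lambda)=O(u^g)$. By Ihara's formula, the moments up to order $k$ determine the expected number of cyclically non-backtracking closed walks of length $k$ from the root. (This is also the argument for \eqref{eq:trace}, with every edge taken as a block and the $r$-regular tree in place of $X$.) So these numbers agree with those of $X$ for $k<g$.

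It follows that $\lambda$ has girth at least $a$, and then all such walks shorter than $2a$ are cycles. Thus $d_k(\lambda)=d_k(X)$ for $k<2a$, and $\lambda$ is $(a,2a)$-marked by the case already proved. Each term of \eqref{eq:trace} has a positive leading coefficient, and its order is the length of the necklace. So there is no necklace shorter than $g$, and hence no non-marker cycle shorter than $g$.
\end{proof}

Next we construct the auxiliary graph $B$.

\begin{proof}[Proof of Lemma \ref{lem:frame}]
Take a bouquet of circles with fundamental group $\Gamma$, and for each $\gamma\in S$ attach one end of a cylinder along $\gamma$. Triangulate this space and pass to the barycentric subdivision. Its vertices are properly colored by the dimensions $0,1,2$, and the free end of each cylinder is a cycle using only the colors $0$ and $1$.

For each such cycle, join a new vertex of color $2$ to all its vertices, and fill all the resulting triangles but one. This attaches a disc along a path, so the fundamental group is still $\Gamma$. The unfilled triangle represents $\gamma$. Since $S$ contains a basis, every vertex lies in a filled triangle.

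Direct the edges from color $j$ to color $j+1$ modulo $3$. Replace each vertex by a tree, made of a central edge, a binary tree at one end collecting the incoming edges, and a binary tree at the other end collecting the outgoing edges. Give the tree edges positive rational lengths so that every passage from an incoming edge to an outgoing edge has length $1$. Give the old edges length $3$.

We obtain a metric graph $A$ with degrees $2$ and $3$. Every triangle becomes a cycle of length $12$. Every other cycle uses at least four old edges, so it has length at least $12$. The tests are the cycles coming from the filled triangles and from the unfilled triangles singled out above.

Thicken $A$ to a compact surface with boundary that deformation retracts onto $A$. From interior points of the edges of $A$ draw disjoint \emph{spokes} to the boundary, alternating between the two sides. Let $B$ be the union of $A$, the spokes and the boundary, with vertices of degree $2$ suppressed. If the spokes are dense enough, then $B$ is a cubic simple graph, and each region is bounded by a cycle consisting of two spokes, one boundary edge, and a path in $A$ of length less than $1$. These cycles are the faces, and (B2) holds. The retraction defines $\chi$, and (B3) holds.

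Give the spokes length $1$, and give each boundary edge the length that makes its face have length $12$. This length exceeds $9$. A cycle with no boundary edge lies in $A$. A cycle with at least two boundary edges is longer than $18$. A cycle with exactly one is either a face, or contains a second path in $A$ between the feet of the two spokes, and such a path is longer than $11$. Clearing denominators gives (B1).
\end{proof}

It remains to check that the gluing creates no unwanted short cycles.

\begin{proof}[Proof of Lemma \ref{lem:model}]
The constructed markers are edge-disjoint, and each vertex lies on $q$ of them. Let $Z$ be any other cycle with $|Z|<2g$. By the girth of the second gluing pattern, $Z$ lies in one copy of $H'$.

Consider the copies of $H$ that meet $Z$, and all markers attached to them. By the girth of the first pattern, their union is obtained by gluing these pieces along intervals in the pattern of a tree. Gluing two graphs along a path gives the direct sum of their cycle spaces. So $Z$ is the sum of some markers and of $Z_0=Z_1+\cdots+Z_k$, where the $Z_j$ are nonempty even subgraphs of distinct copies of $H$. Here $k\geq1$ and $|Z_j|\geq g$.

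If a marker contains edges of at most two of the $Z_j$, then $Z_0$ contains less than half of it. So $Z$ has at least as many edges in it as $Z_0$ has. Any other marker is made of plain intervals. As the pattern is a tree, there are fewer than $2k$ incidences between such markers and the $k$ copies. Hence $|Z|\geq k(g-2t_0)$, which forces $k\leq2$.

Then there are no markers of the second kind, so $|Z_0|\leq|Z|<2g$. Thus $Z_0$ is a single cycle in one copy of $H$. Each marker in the sum shares an edge with $Z_0$, since otherwise $Z$ would contain it. So $Z$ is obtained from $Z_0$ by replacing some arcs with the longer complementary arcs. In particular $|Z|\geq g$, and $Z$ is taut exactly when $Z=Z_0$.
\end{proof}

\end{document}
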